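# Weakly periodic ellipsoidal billiards and Pell's equation: a proof by 2×2 matrices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dragović and Radnović characterized the weakly periodic billiard trajectories in a $d$-dimensional ellipsoid by a generalized polynomial Pell equation. Their proof goes through the Jacobian of a hyperelliptic curve. We give a short, self-contained proof by linear algebra. A line determines a binary quadratic form over $\mathbb R(\lambda)$, and a closed chain of reflections gives an automorph of this form, that is, a solution of Pell's equation. Conversely, a solution factors into reflections, one pole at a time.

## 1. The theorem

Let $a_1>\dots>a_d>0$, with $d\ge2$, and consider the confocal quadrics
$$Q_\lambda:\quad \sum_{i=1}^d\frac{x_i^2}{a_i-\lambda}=1 .$$
Let $\ell_0,\ell_1,\dots$ be the oriented lines of a billiard trajectory in the ellipsoid $E=Q_0$, with caustics $Q_{\gamma_1},\dots,Q_{\gamma_{d-1}}$. Put
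$$a(\lambda)=\prod_{i=1}^d(a_i-\lambda),\qquad P(\lambda)=a(\lambda)\prod_{j=1}^{d-1}(\gamma_j-\lambda).$$
We assume that $P$ has simple roots, as in [DR, §4], where the curve $y^2=P$ has genus $d-1$.

Suppose a line meets $Q_\alpha$, where $P(\alpha)\neq0$. It then meets it in two points, one possibly at infinity, and crosses it in opposite senses at these points. We say that it hits $Q_\alpha$ from its two *sides*. To *reflect* the line at one of the points is to take its mirror image, as an oriented line, in the tangent hyperplane there.

A *chain* is a finite sequence of such reflections.

- It is *closed* (in elliptic coordinates) if its last line is the image of its first under some $\sigma=\operatorname{diag}(\pm1,\dots,\pm1)$.
- It is *reduced* if it hits no quadric from both sides.

Nothing is lost by excluding $P(\alpha)=0$. Reflection off a caustic fixes the line, and reflection in a coordinate hyperplane is one of the maps $\sigma$.

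Parametrize the first line as $x+\tau v$ with $|v|=1$, and reflect the parametrization along with the line. A closed chain then ends with $\sigma(x+(\tau-\Lambda)v)$ for some number $\Lambda$, its *signed length*. If all vertices are finite and all segments are traversed forwards, $\Lambda$ is the ordinary length.

**Theorem 1** ([DR, Theorem 4.17]). *Let $n\ge1$, $s\ge-1$, and $r=\prod_{k=1}^{s+1}(\lambda-\alpha_k)$ with $\alpha_k\in\mathbb R$. The following are equivalent.*

*(i) The path $\ell_0,\dots,\ell_n$ extends to a reduced closed chain by reflections off $Q_{\alpha_1},\dots,Q_{\alpha_{s+1}}$.*

*(ii) There are real polynomials $p,q$, with $\deg p=n+s+1$ and $\deg q\le n+s+1-d$, such that $p,q,r$ are pairwise coprime and*
$$p^2-Pq^2=\lambda^{2n}r^2. \tag{1}$$

*If the closed chain in (i) is not reduced, all of (ii) except coprimality still holds. The coefficient of $\lambda^{n+s+1-d}$ in the polynomial $q$ given by a chain is $\pm\Lambda$. Thus $q$ has degree exactly $n+s+1-d$ unless $\Lambda=0$.*

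**Relation to the wording in [DR].** The proof in [DR], and its §4.6, take "$s$-weak $n$-periodic in elliptic coordinates" to mean that the path closes after $s+1$ further reflections. Theorem 1 uses this meaning, and "reduced" is the geometric content of coprimality. The definition of $s$-skew lines in [DR] also asks that $s$ be least. The next statement covers that reading.

**Corollary 2.** *Let $s(n)$ be the least $s$ such that $s+1$ reflections take $\ell_n$ to some $\sigma\ell_0$. Let $s^*(n)$ be the least $s$ for which (ii) holds for some $r$ with real roots. (Put $\min\emptyset=\infty$.) Then*
$$s(n)=\min\{s^*(n),\ s(n-1)+1\}.$$

The second term accounts for the trivial closing that begins by undoing the last bounce. Apart from that case, the least $s$ in the geometry is the least $s$ in Pell's equation.

Section 4.2 treats polynomials $r$ with non-real roots, which correspond to complex quadrics. Section 4.3 shows by example that the qualifications concerning retracing, minimality and $\deg q$ cannot be dropped.

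## 2. Earlier proofs, and what is new

The proof in [DR] has five steps:

1. Write Jacobi's differential equations for a line in elliptic coordinates.
2. Integrate them along the polygon, following the oscillations of each coordinate.
3. Apply Abel's theorem to obtain a divisor relation on $y^2=P$.
4. Convert this into polynomial identities, using a basis of a Riemann–Roch space.
5. Square, to merge the cases coming from different half-periods.

Steps 1–3 are written out there for $d=3$, $s=0$, and the general divisor relation is stated. Such relations can also be reached through the description of common tangent lines by a Jacobian [DR08], or through the linearization of the billiard map [MV]. The polynomial conditions for the periodic case $s=-1$ are in [RR, DR19]. To my knowledge, all earlier proofs in general dimension rest on the Jacobian.

The proof below uses no curve, integral, divisor or elliptic coordinate, and no case analysis on the types of the quadrics. It quotes no result about billiards.

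Some ingredients are known.

- The matrix $L$ below is the Jacobi–Mumford Lax matrix. Lemma 3 is in substance Fedorov's $2\times2$ Lax equation for the billiard ([F]; see also [J]). We include a short derivation.
- The correspondence between automorphs of a binary form and Pell's equation is classical.
- Removing poles by elementary factors is a familiar device in loop groups [U].

The new step is Lemma 4: a rational equivalence between the forms of two lines factors into actual reflections. This replaces the Jacobian.

## 3. Proof of Theorem 1

### 3.1. The binary form of a line

For a line $x+\tau v$ with $|v|=1$, use homogeneous coordinates and set
$$F=\begin{pmatrix}x&v\\1&0\end{pmatrix},\qquad C_\lambda=\operatorname{diag}(a_1-\lambda,\dots,a_d-\lambda,-1).$$
The points of the line are $F\xi$ with $0\ne\xi\in\mathbb R^2$, and $Q_\lambda$ has equation $Z^TC_\lambda^{-1}Z=0$. The *form of the line* is the restriction
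$$G(\lambda)=F^TC_\lambda^{-1}F=\begin{pmatrix}-1&0\\0&0\end{pmatrix}+\sum_{i=1}^d\frac1{a_i-\lambda}\begin{pmatrix}x_i^2&x_iv_i\\x_iv_i&v_i^2\end{pmatrix}.$$
Also put
$$J=\begin{pmatrix}0&1\\-1&0\end{pmatrix},\qquad S_t=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad L=aJG .$$
We record four elementary facts.

**(a)** The residues of $G$ determine each pair $(x_i,v_i)$ up to sign. So two parametrized lines have the same form exactly when they differ by some $\sigma$. Replacing $x$ by $x+tv$ replaces $G$ by $S_t^TGS_t$.

**(b)** $L$ is a traceless polynomial matrix, and $L/a\to S_1-I$ as $\lambda\to\infty$. The residues of $G$ have rank at most one, so $a\det G$ is a polynomial. It vanishes at each $\gamma_j$, by tangency, and $\det G\sim1/\lambda$ at infinity. Hence $\det L=-P$. Since $P$ has simple roots, $L(\lambda)\ne0$ for every $\lambda\in\mathbb C$.

**(c)** Let $P(\alpha)\ne0$. The point $F\xi$ lies on $Q_\alpha$ exactly when $\xi^TG(\alpha)\xi=0$, that is, when $\xi$ is an eigenvector:
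$$L(\alpha)\xi=y\xi,\qquad y=\pm\sqrt{P(\alpha)}.$$
Call $(\alpha,y)$ the *label* of the point, and of the reflection there. For $\xi=(1,\tau)^T$ we have $2y=a(\alpha)\frac{d}{d\tau}\,\xi^TG(\alpha)\xi$, so the sign of $y$ records the side. In particular $P(0)>0$, and a billiard bounce is the reflection with label $(0,+\sqrt{P(0)})$.

**(d)** If $\det M=1$, then $MJM^T=J$. Hence $G=M^T\tilde GM$ is equivalent to $ML=\tilde LM$.

### 3.2. A reflection is a matrix with one simple pole

**Lemma 3.** *Reflect a line at the point $F\xi\in Q_\alpha$, and let $\tilde G$ be the form of the image. Then $\xi^TG'(\alpha)\xi>0$, and $G=T^T\tilde GT$, where*
$$T=I+\frac K{\lambda-\alpha},\qquad K=\frac{2\,\xi\,\xi^TG(\alpha)}{\xi^TG'(\alpha)\xi}.$$

*Proof.* Put $X=F\xi$ and $h=C_\alpha^{-1}X$. The mirror is $h^TZ=0$, and $h^TX=0$. Its normal $\nu$ is $h$ with the last coordinate replaced by $0$. We have $h^T\nu=|\nu|^2=\xi^TG'(\alpha)\xi$, which is positive because the origin is not on $Q_\alpha$. The Euclidean reflection is $\rho=I-2\nu h^T/|\nu|^2$, and $\tilde F=\rho F$.

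Now let $u=C_\lambda h=X-(\lambda-\alpha)\nu$. The reflection along $u$ that is orthogonal for the form $C_\lambda^{-1}$ is
$$\rho_\lambda=I-\frac{2uh^T}{h^Tu}=\rho+\frac{2Xh^T}{(\lambda-\alpha)|\nu|^2}.$$
Since $X=\tilde F\xi$ and $h^TF=\xi^TG(\alpha)$, this gives $\rho_\lambda F=\tilde FT$. As $\rho_\lambda$ preserves $C_\lambda^{-1}$, we get $G=T^T\tilde GT$. ∎

The kernel and the image of $K$ are both spanned by $\xi$. So $K^2=0$, $\det T=1$ and $T^{-1}=I-K/(\lambda-\alpha)$. In particular, reflections preserve $P$.

To a chain of reflections off $Q_{\beta_1},\dots,Q_{\beta_m}$ we attach
$$M=T_m\cdots T_1,\qquad R=\prod_{j=1}^m(\lambda-\beta_j),\qquad B=RM .$$
We call $M$ the *matrix of the chain*. The polynomial matrix $B$ remembers the labels. With $L$ belonging to the first line:

> **(∗)** $B(\alpha)$ kills the $y$-eigenline of $L(\alpha)$ if and only if the chain contains a reflection with label $(\alpha,y)$.

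Indeed, evaluate the factor $(\lambda-\beta_j)I+K_j$ of $B$ at $\lambda=\alpha$. By (d), it maps the $y$-eigenline for one line into the $y$-eigenline for the next. It is invertible if $\beta_j\neq\alpha$, and its kernel is spanned by $\xi_j$ if $\beta_j=\alpha$.

In particular, **a chain is reduced exactly when $B$ vanishes nowhere.**

### 3.3. Factorization into reflections

**Lemma 4.** *Let $G,H$ be the forms of two lines with the given caustics. Let $M\in SL_2(\mathbb R(\lambda))$ satisfy $M(\infty)=I$ and $G=M^THM$. List the poles $\beta_1,\dots,\beta_m$ of $M$ in any order, each repeated according to its multiplicity. Suppose they are real and are not roots of $P$.*

*Then $M$ is the matrix of a chain of reflections off $Q_{\beta_1},\dots,Q_{\beta_m}$ that starts at the first line and ends at a line with form $H$.*

*Proof.* We use induction on $m$. If $m=0$, then $M=I$.

Otherwise put $\alpha=\beta_1$ and $z=\lambda-\alpha$, and let $e\ge1$ be the order of the pole. Write
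$$D=z^eM=D_0+D_1z+\cdots,\qquad D_0\ne0 .$$
The matrix $z^eM^{-1}$ is the adjugate of $D$, so it has a column $w=\xi+\eta z+\cdots$ with $\xi\ne0$. Since $Mw=O(z^e)$, both $Dw$ and $w^TGw=(Mw)^TH(Mw)$ are $O(z^2)$. Comparing coefficients gives
$$D_0\xi=0,\qquad D_0\eta+D_1\xi=0,$$
$$\xi^TG(\alpha)\xi=0,\qquad \xi^TG'(\alpha)\xi=-2\,\xi^TG(\alpha)\eta .$$

The third equation says that $F\xi\in Q_\alpha$. Reflect the line there, and take $T,K,\tilde G$ from Lemma 3. The third and fourth equations give $K\xi=0$ and $K\eta=-\xi$, so $\xi,\eta$ is a basis. By the first two equations, $D_0K=0$, and $D_0-D_1K$ kills both $\xi$ and $\eta$. Therefore
$$DT^{-1}=-\frac{D_0K}{z}+(D_0-D_1K)+O(z)=O(z).$$

So the order of the pole of $MT^{-1}$ at $\alpha$ is at most $e-1$. It is exactly $e-1$, because $T$ has a simple pole. The other poles are unchanged, and $\tilde G=(MT^{-1})^TH(MT^{-1})$. Apply the induction hypothesis to $MT^{-1}$. ∎

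### 3.4. The two implications

Put $R=\lambda^nr$, and let $G$ and $L$ belong to $\ell_0$.

**(i) ⇒ (ii).** Take the closed chain, reduced or not. By (a), its last form is $S^TGS$ with $S=S_{-\Lambda}$. Thus $G=(SM)^TG(SM)$, and by (d) the polynomial matrix $SB$ commutes with $L$. As $L$ is not scalar,
$$SB=pI+qL$$
for some rational functions $p,q$. Here $p=\frac12\operatorname{tr}SB$ is a polynomial. So is $q$, because $qL$ is polynomial and $L$ vanishes nowhere. Taking determinants gives (1).

As $\lambda\to\infty$ we have $SB/R\to S$. By (b), $p/R\to1$ and $qa/R\to-\Lambda$. This proves the assertions about the degrees and about $\Lambda$.

If the chain is reduced, then $B$ vanishes nowhere, so $p$ and $q$ are coprime. At a root $\alpha$ of $r$ we have $p(\alpha)^2=P(\alpha)q(\alpha)^2$ with $P(\alpha)\ne0$. So neither $p$ nor $q$ vanishes there.

**(ii) ⇒ (i).** By (1), coprimality and $P(0)>0$, none of $p,q,P$ vanishes at a root of $R$. Choose the signs of $p$ and $q$ so that $p$ is monic and
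$$p(0)+\sqrt{P(0)}\,q(0)=0 .$$
The matrix $(pI+qL)/R$ has determinant $1$ and commutes with $L$. Its poles are the roots of $R$, with their multiplicities. By (b) and the degree bounds, it tends to some $S=S_t$ at infinity.

Apply Lemma 4 to
$$M=S^{-1}(pI+qL)/R,\qquad H=S^TGS,$$
listing the poles as $0,\dots,0,\alpha_1,\dots,\alpha_{s+1}$. We obtain a chain starting at $\ell_0$. It is closed by (a). It is reduced because $B=S^{-1}(pI+qL)$ vanishes nowhere.

By (∗), the label $(0,y)$ of each reflection off $E$ satisfies $p(0)+yq(0)=0$, so $y=+\sqrt{P(0)}$. By (c), the first $n$ reflections are the bounces of the given trajectory. ∎

Condition (ii) involves only $P$, $n$ and $r$. So the proof also yields the Poncelet property: closing depends neither on the trajectory with the given caustics nor on the order of the $\alpha_k$.

## 4. Complements

### 4.1. Proof of Corollary 2

Theorem 1 gives $s(n)\le s^*(n)$. Reflecting $\ell_n$ where it enters $E$ gives $\ell_{n-1}$, so $s(n)\le s(n-1)+1$.

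For the reverse inequality, take a shortest chain from $\ell_n$ to some $\sigma\ell_0$, with matrix $M=B/R$. If $B$ vanished somewhere, $M$ would have fewer than $\deg R$ poles, and Lemma 4 would give a shorter chain. So this chain is reduced.

If it remains reduced when preceded by $\ell_0,\dots,\ell_n$, then $s(n)\ge s^*(n)$ by Theorem 1.

Otherwise it hits $E$ from outside, and only from outside. Factor $M$ again by Lemma 4, listing the pole $0$ first. The new chain has the same $B$, so by (∗) it has the same labels. Its first reflection therefore takes $\ell_n$ to $\ell_{n-1}$. Hence $s(n)\ge s(n-1)+1$. ∎

### 4.2. Complex solutions

Now allow complex quadrics and complex lines, with $v^Tv=1$. A reflection is defined provided its mirror is not isotropic, that is, provided $\xi^TG'(\alpha)\xi\ne0$. This inequality is the only place where the algebra of §3 used reality. So (i) ⇒ (ii) holds unchanged over $\mathbb C$. The converse takes the following form.

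**Proposition 5.** *Suppose (ii) holds with complex $p,q,r$, and choose signs as in §3.4. Start from a line with the given caustics. Reflect it successively with the labels $(\beta,-p(\beta)/q(\beta))$, where $\beta$ runs through $0,\dots,0,\alpha_1,\dots,\alpha_{s+1}$.*

*If no mirror is isotropic, the chain is closed and reduced. This is the case on a dense open subset of the complex lines with these caustics. So the remaining lines are limits of lines for which the chain closes.*

*Proof.* Run the construction of §3.4. The vector $\xi$ selected at each step of Lemma 4 is killed by the remaining factor of $B(\alpha)$. As in (∗), its label therefore satisfies $p(\alpha)+yq(\alpha)=0$. So the construction follows the prescribed reflections as long as they are defined. This proves the first assertion. Openness is clear.

For density, suppose the first $j$ reflections are defined and lead to a line $\ell$ with form $G$. Suppose the next point, $F\xi\in Q_\alpha$, has $\xi^TG'(\alpha)\xi=0$. We perturb $\ell$ by reflecting it at a point $F\zeta\in Q_\beta$, where $\beta\ne\gamma_1$ is close to $\gamma_1$.

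Since $\gamma_1$ is a simple root of $\det G$, the kernel vector $\zeta_0$ of $G(\gamma_1)$ satisfies $\zeta_0^TG'(\gamma_1)\zeta_0\ne0$. As $\beta\to\gamma_1$, the mirror therefore tends to a non-isotropic hyperplane containing $\ell$. So the reflected line $\tilde\ell$ is defined and tends to $\ell$.

The point of $\tilde\ell$ with the label of $\xi$ is given by $\tilde\xi=T(\alpha)\xi$. Differentiating $G=T^T\tilde GT$ and using $T^{-1}T'=-K/(\lambda-\beta)^2$, we find
$$\tilde\xi^{\,T}\tilde G'(\alpha)\tilde\xi=\frac{4\,\bigl(\xi^TG(\alpha)\zeta\bigr)\bigl(\zeta^TG(\beta)\xi\bigr)}{(\alpha-\beta)^2\;\zeta^TG'(\beta)\zeta}.$$
A null vector of a nondegenerate binary form is orthogonal only to its own multiples. So the right side is nonzero unless $\zeta$ is parallel to $\xi$, which forces $\xi^TG(\beta)\xi=0$. This excludes only finitely many $\beta$, because the expansion at infinity shows that $\xi^TG(\lambda)\xi\not\equiv0$.

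Labelled reflections are local homeomorphisms of the set of oriented lines with the given caustics. So $\tilde\ell$ comes from a line near the initial one, for which $j+1$ reflections are defined. Induction on $j$ finishes the proof. ∎

### 4.3. The qualifications in §1 are necessary

**Retracing.** Every trajectory has $s(1)\le0$. For $d\ge3$, $n=1$ and $s\le0$, the degree bound forces $q=0$, so there is no coprime solution. Thus neither "reduced" in Theorem 1 nor the second term in Corollary 2 can be omitted.

**The degree of $q$ can drop.** Take $(a_1,a_2,a_3)=(3,2,1)$ and $(\gamma_1,\gamma_2)=(\frac{11}{10},\frac{66}{49})$. These two one-sheeted hyperboloids are admissible caustics [DR08, §2.4]. With $g=(\lambda-\gamma_1)(\lambda-\gamma_2)$, expansion gives
$$(\lambda+11)^2(\lambda-1)(\lambda-2)(\lambda-3)=\lambda^4(\lambda+16)-490g .$$
So (ii) holds for $n=4$ and $s=0$, with
$$r=\lambda+16,\qquad p=\lambda^4r-980g,\qquad q=\sqrt{1960}\,(\lambda+11).$$
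Here $\deg q=1<n+s+1-d$.

**A solution does not show that $s$ is least.** In the same example, let $b_1<\dots<b_5$ be the roots of $P$. Put
$$V=(\lambda-b_2)(\lambda-b_4),\qquad W=(\lambda-b_1)(\lambda-b_3)(\lambda-b_5)+cV,$$
with $c>0$ chosen so that $W(-16)=0$. The other roots of $W$ lie in $(b_2,b_3)$ and $(b_4,b_5)$, and
$$(W-2cV)^2-4cP=W^2.$$
As in §3.4, this gives a closed chain of three reflections from $\ell_4$. It begins with either of the two reflections off $Q_{-16}$, according to the sign chosen for $\sqrt c$. The closing reflection can therefore be replaced by the other two, run backwards. So (ii) also holds with $s=1$, although $s(4)\le0$.

## 5. The rigidity theorem

The other principal result of [DR] is the rigidity theorem on which its uniqueness statement for caustics rests. For completeness we give a short self-contained proof. The strategy of counting zeros is that of [DR] and [PS]. A phase argument replaces the appeal in [DR] to the proof of [PS, Lemma 2.11]. The notation of this section is independent of the earlier ones.

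Let $I_1<\dots<I_d$ be disjoint compact intervals, and let $T$ be the monic polynomial whose roots are their endpoints. Suppose real polynomials $A,B,S$ satisfy
$$A^2-TB^2=S^2,\qquad \deg A=m+g,\qquad \deg S=g .$$
Assume that the zeros of $S$ are simple and lie in distinct gaps. Assume that the zeros of $A$ and $B$ are simple, lie in the intervals, and interlace in each interval, where $A$ has one more zero than $B$. Put $f=A/S$. Let $f^*=A^*/S^*$ be a second such function, with the same $m$ and $g$, on intervals $I_j^*$.

**Theorem 6** ([DR, Theorem 2.3]). *Suppose that:*

- *$I_j=I_j^*$ for at least $g+1$ indices $j$;*
- *each pair $I_j,I_j^*$ has the same left endpoint or the same right endpoint;*
- *$f$ and $f^*$ have equally many extreme points on corresponding intervals;*
- *corresponding gaps either both contain a pole or both do not.*

*Then $f=\pm f^*$, and $I_j=I_j^*$ for all $j$.*

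*Proof.* On the real line, $|f|\le1$ exactly on $\bigcup I_j$. If $A$ has $n_j$ zeros in $I_j$, then $f$ takes the values $\pm1$ alternately at $n_j+1$ points of $I_j$, including the endpoints. Also $\sum n_j=m+g$. Across a gap, $f$ changes sign exactly when the gap contains a pole. After changing the sign of $f^*$ if necessary, $f$ and $f^*$ therefore have equal values at corresponding endpoints.

Suppose $I_j=I_j^*$. Write $f=\varepsilon\cos\theta$ and $f^*=\varepsilon\cos\theta^*$ there, where $\varepsilon=\pm1$ and both phases run continuously from $0$ to $n_j\pi$. Then $\theta+\theta^*$ takes each of the values $0,2\pi,\dots,2n_j\pi$. This gives $n_j+1$ distinct zeros of $f-f^*$.

Otherwise one interval contains the other, say $I_j\subset I_j^*$. Then $|f^*|\le1$ on $I_j$. So $f-f^*$ has a zero in each of the $n_j$ closed intervals between consecutive extreme points of $f$. A zero shared by two of these intervals is an interior extremum of both functions, so it counts twice.

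In total, $AS^*-A^*S$ has at least $(m+g)+(g+1)$ zeros, counted with multiplicity. Its degree is at most $m+2g$. Hence $f=f^*$, and the intervals coincide. ∎
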